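\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\def\cM{\mathcal{M}}\def\cO{\mathcal{O}}
\def\cm{\mathfrak{m}}\def\cp{\mathfrak{p}}
\def\one{\mathbf{1}}
\def\bl{\langle}\def\br{\rangle}
\def\cOn{\cO_{(k^n,0)}}
\def\bpm{\begin{pmatrix}}\def\epm{\end{pmatrix}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\title[Decomposability by selection of columns and rows]{Decomposability of local determinantal representations by selection of columns and rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose the determinant of a square matrix $\cM$ over a local ring is a product $f_1f_2$ of relatively prime non-zero divisors. Kerner and Vinnikov proved that $\cM$ is equivalent to a block-diagonal matrix, with blocks of determinants $f_1$ and $f_2$, iff the entries of its adjoint matrix lie in the ideal $\bl f_1,f_2\br$.

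We give a short proof, valid for any local ring and any number of factors. Write $\cM^{-1}$ as a sum of partial fractions. By the multilinearity of the determinant, one can keep just one summand in each column without changing the equivalence class. Doing the same in each row leaves a block-diagonal matrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Sec.Intro}
Let $(R,\cm)$ be a commutative local ring, not necessarily Noetherian. The motivating example is the ring $\cOn$ of a germ of affine space, in its algebraic, analytic or formal version:
\[
k[x_1,\dots,x_n]_{(\cm)},\qquad k\{x_1,\dots,x_n\},\qquad k[[x_1,\dots,x_n]].
\]
Here $k$ is algebraically closed of characteristic zero, and is complete normed in the analytic case. We write $\one$ for the identity matrix and $\cM^\vee$ for the adjoint (adjugate) of $\cM$.

\subsection{Setup}\label{Sec.Setup}
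Fix $f=f_1\cdots f_r$, where the elements $f_i\in\cm$ are non-zero divisors and are pairwise relatively prime: $\bl f_i\br\cap\bl f_j\br=\bl f_if_j\br$ for $i\ne j$. The $f_i$ may be reducible and may have multiple factors. Put $g_i=f/f_i$.

A $d\times d$ matrix $\cM$ over $R$ with $\det\cM=f$ is a \emph{determinantal representation} of the hypersurface $X=\{f=0\}$, the union of the hypersurfaces $X_i=\{f_i=0\}$. We do not require $\cM$ to vanish modulo $\cm$. Two matrices are \emph{equivalent} if they differ by left and right multiplication by elements of $GL(d,R)$. Call $\cM$ \emph{decomposable} if $\cM\sim\cM_1\oplus\cdots\oplus\cM_r$ with $\det\cM_i=f_i$.

\medskip
\noindent{\bf Problem.} \emph{Read off from the minors of $\cM$ whether it is decomposable.}
\medskip

The solution is the main decomposability criterion of Kerner and Vinnikov \cite[Theorems 3.4 and 4.4]{KV1}. The purpose of this note is a simpler proof of it.

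\subsection{Contents of the paper}
Section \ref{Sec.Background} records what relative primeness means for fractions and for the adjoint ideal.

\subsubsection{The criterion}
In \S\ref{Sec.Criterion} we prove:

\smallskip
\emph{Theorem \ref{Thm.Main}. The matrix $\cM$ is decomposable iff all the entries of $\cM^\vee$ lie in $\bl g_1,\dots,g_r\br$.}
\smallskip

For $r=2$ this ideal is $\bl f_1,f_2\br$. The proof applies one observation, Lemma \ref{Thm.Selection}, first to columns and then to rows:
\[
\cM^{-1}=\frac{P_1}{f_1}+\frac{P_2}{f_2}
\quad\sim\quad
\bpm */f_1&*/f_2\\ */f_1&*/f_2\epm
\quad\sim\quad
\bpm */f_1&0\\0&*/f_2\epm .
\]
The stars are submatrices of $P_1$ and $P_2$. So the blocks are not only shown to exist: their inverses are already present in the partial fractions of $\cM^{-1}$.

\subsubsection{Saturated modules}
The criterion of \cite{KV1} includes two further equivalent conditions, on the kernel module of $\cM$. We derive them from the matrix statement in Theorem \ref{Thm.Modules}.

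\subsubsection{Maximally generated representations}
In \S\ref{Sec.Applications} we deduce the decomposability of maximally generated representations for curves without common tangents and for transversal hypersurfaces, \cite[Theorems 3.9 and 3.11]{KV1}. The results of \cite{KV1} on block-triangular forms and on multiple branches are separate statements, and we do not treat them.

\subsection{A brief overview of earlier proofs}

\subsubsection{Projectors}
The first proof in \cite[Theorem 3.4]{KV1} forms the matrices $A_i=\cM P_i/f_i$ and $B_i=P_i\cM/f_i$. It shows, by comparing jets, that they are complementary projectors modulo $\cm$, and then conjugates both families to a standard form. The later paper \cite{KV2} extends the criterion to more general rings; the statement over local rings is also quoted in \cite[\S1]{K}. The proof in \cite{KV2} passes to Henselian local rings and block-diagonalizes ``almost projectors''.

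From these arguments we take the opening remark, that the $A_i$ have entries in $R$ and add up to $\one$. The point of this note is that nothing more about them is needed. We never multiply two of them, and we never conjugate them.

\subsubsection{Modules}
The second proof in \cite[Theorem 4.4]{KV1} splits the kernel module of $\cM$. The splitting is quick, but to return to matrices one has to recover $\cM$ from the module, resolve the summands, and use the uniqueness of minimal free resolutions. The proof below needs no modules or resolutions, and no preliminary reduction to the case $\cM\equiv0 \bmod\cm$.

A further proof, through a determinantal complex, is announced in the introduction of \cite{KV2} for a sequel. We have not seen it; the available text of \cite{K} does not contain it.

\subsubsection{Selection of columns}
If $A_1+\cdots+A_r=\one$ over a local ring, then some matrix assembled from the columns of the $A_i$ is invertible. This is a folklore exchange property. For $r=2$ it is a form of the fact that a matrix over a local ring is the sum of an idempotent and an invertible matrix, cf.\ \cite{HN}. To our knowledge, its two-fold application to the partial fractions of $\cM^{-1}$ is new.

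\section{Preliminaries and background}\label{Sec.Background}

\subsection{Relatively prime denominators}
By assumption $f_j$ is a non-zero divisor modulo $f_i$ for $j\ne i$. Hence so is $g_i$. We regard $R$, $R[1/f_i]$ and $R[1/g_i]$ as subrings of $R[1/f]$. Note that $R[1/f_j]\subset R[1/g_i]$ for $j\neq i$. We will use the equality
\begin{equation}\label{Eq.Coprime}
R[1/f_i]\cap R[1/g_i]=R.
\end{equation}
In a factorial ring, such as $\cOn$, it is evident. In general, let $g_i^ma\in R$ and $b=f_i^la\in R$, with $l\ge0$ minimal. If $l>0$ then $f_i$ divides $g_i^mb$, hence divides $b$, contrary to minimality.

\subsection{The adjoint ideal}\label{Sec.Adjoint}
This subsection only matches our statement with the terminology of \cite{KV1}; it is not used in \S\ref{Sec.Criterion}.

Let $X'=\coprod X_i\to X$ be the separation of the components, given by $R/\bl f\br\to R'=\prod R/\bl f_i\br$. The \emph{adjoint ideal} $Adj_{X'/X}$ consists of those $h\in R$ for which $hR'$ lies in the image of $R$. The matrix $\cM$ is \emph{$X'/X$-saturated} if the entries of $\cM^\vee$ lie in this ideal. One has
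\[
Adj_{X'/X}=\bl g_1,\dots,g_r\br .
\]
Indeed, $g_i\cdot(a_1,\dots,a_r)$ is the image of $g_ia_i$. Conversely, for $h\in Adj_{X'/X}$ choose $h_i\in R$ congruent to $h$ modulo $f_i$ and to $0$ modulo the other $f_j$. An element divisible by several of the $f_j$ is divisible by their product. So $h_i\in\bl g_i\br$ and $h-\sum h_i\in\bl f\br$.

\section{The decomposability criterion}\label{Sec.Criterion}

\subsection{Preparation}
\begin{Lemma}\label{Thm.Selection}
Let $\cM$ be a $d\times d$ matrix over $R$, invertible over $R[1/f]$. Suppose $\cM^{-1}=N_1+\cdots+N_r$, where $N_i$ has entries in $R[1/f_i]$.
\begin{enumerate}
\item There is $U\in GL(d,R)$ such that every column of $\cM^{-1}U$ is a column of some $N_i$.
\item There is $V\in GL(d,R)$ such that every row of $V\cM^{-1}$ is a row of some $N_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The matrix $\cM N_i=\one-\sum_{j\ne i}\cM N_j$ has entries in $R$, by \eqref{Eq.Coprime}. As the determinant is linear in each column,
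\[
1=\det(\cM N_1+\cdots+\cM N_r)=\sum_N\det(\cM N).
\]
Here $N$ runs over the $r^d$ ways to form a matrix whose $j$-th column, for each $j$, is the $j$-th column of one of $N_1,\dots,N_r$. Every $\cM N$ has entries in $R$. Since $R$ is local, one of the summands $\det(\cM N)$ is a unit. Take $U=\cM N$ for this $N$. For (2), transpose.
\end{proof}

\subsection{The criterion}
\begin{Theorem}\label{Thm.Main}
Let $\det\cM=f_1\cdots f_r$ be as in \S\ref{Sec.Setup}. Then $\cM\sim\bigoplus\cM_i$ with $\det\cM_i=f_i$ iff all the entries of $\cM^\vee$ lie in $\bl g_1,\dots,g_r\br$.
\end{Theorem}

\begin{proof}
$\Rightarrow$ The adjoint of $\bigoplus\cM_i$ is $\bigoplus g_i\cM_i^\vee$, and equivalent matrices have equivalent adjoints.

\smallskip
$\Leftarrow$ Write $\cM^\vee=\sum g_iP_i$ with $P_i$ over $R$. Then $\cM^{-1}=\sum P_i/f_i$.

{\bf Step 1: columns.} Apply part (1) of the lemma and reorder the columns of $U$. We get
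\[
\cM^{-1}U=(Q_1|\cdots|Q_r),
\]
where the block $Q_i$ consists of columns of $P_i/f_i$.

{\bf Step 2: rows.} This matrix is the inverse of $U^{-1}\cM$, a matrix over $R$. It is also the sum of the $r$ matrices $(0|\cdots|Q_i|\cdots|0)$. Apply part (2) of the lemma to this sum and reorder the rows of $V$. We get
\[
V\cM^{-1}U=D_1\oplus\cdots\oplus D_r,
\]
where $D_i$ consists of rows of $Q_i$. Each $D_i$ is square, since otherwise every term in the expansion of the determinant would vanish. Taking inverses,
\[
U^{-1}\cM V^{-1}=\cM_1\oplus\cdots\oplus\cM_r,\qquad \cM_i=D_i^{-1}.
\]
In particular the $\cM_i$ have entries in $R$.

{\bf Step 3: determinants.} Put $u_i=f_i\det D_i$. Both $u_i$ and $u_i^{-1}=\det\cM_i/f_i$ lie in $R[1/f_i]$, and $\prod u_i=\det(VU)$ is a unit of $R$. Hence $u_i=\det(VU)\prod_{j\ne i}u_j^{-1}$ also lies in $R[1/g_i]$. By \eqref{Eq.Coprime} all the $u_i$ lie in $R$, so all are units. Thus $\det\cM_i=f_i/u_i$; in particular no block is empty. Multiply one row of $\cM_i$ by $u_i$.
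\end{proof}

\begin{Example}
Let $\cM=\bpm x+y&y\\y&y\epm$, so $\det\cM=xy$. The two steps are
\[
\cM^{-1}=\frac1x\bpm1&-1\\-1&1\epm+\frac1y\bpm0&0\\0&1\epm
\ \sim\ \bpm 1/x&0\\-1/x&1/y\epm
\ \sim\ \bpm1/x&0\\0&1/y\epm ,
\]
with $U=\bpm1&1\\0&1\epm$ and $V=\bpm1&0\\1&1\epm$.
\end{Example}

\begin{Remark}
The proof allows poles of any order. It shows that $\cM$ is decomposable as soon as the entries of $\cM^{-1}$ lie in $R[1/f_1]+\cdots+R[1/f_r]$.
\end{Remark}

\section{Saturated determinantal representations}\label{Sec.Saturated}
Put $S=R/\bl f\br$, and let $E\subset S^d$ be the kernel of $\cM:S^d\to S^d$. Its restriction to $X_i$ is $E_i=(E/f_iE)/Torsion$, where the torsion consists of the elements killed by a non-zero divisor of $R/\bl f_i\br$. The module $E$ is \emph{$X'/X$-saturated} if the natural map $E\to\bigoplus E_i$ is an isomorphism.

\begin{Theorem}\label{Thm.Modules}
The following are equivalent.
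\begin{enumerate}
\item[1.] $E$ is $X'/X$-saturated.
\item[1$'$.] $\cM$ is $X'/X$-saturated, i.e.\ the entries of $\cM^\vee$ lie in $\bl g_1,\dots,g_r\br$.
\item[2.] $E\cong\bigoplus E_i$.
\item[2$'$.] $\cM$ is decomposable.
\end{enumerate}
\end{Theorem}

\begin{proof}
Note that the annihilator of $f_i$ in $S$ is $g_iS\cong R/\bl f_i\br$. The implication $1\Rightarrow2$ is trivial, and $1'\Rightarrow2'$ is Theorem \ref{Thm.Main}.

$2\Rightarrow1'$. Every vector of $E$ is a sum of vectors killed by $f_1,\dots,f_r$ respectively, so its entries lie in $\sum g_iS$. The columns of $\cM^\vee$, taken modulo $f$, belong to $E$.

$2'\Rightarrow1$. We may assume $\cM=\bigoplus\cM_i$. Then $E=\bigoplus K_i$, where $K_i$ is the kernel of $\cM_i$ over $S$. Since $\cM_i^\vee\cM_i=f_i\one$, the vectors of $K_i$ are killed by $f_i$. So $K_i$ lies in a direct sum of copies of $g_iS$, and is a torsion-free $R/\bl f_i\br$-module. For $j\ne i$ the module $K_j/f_iK_j$ is killed by $f_j$, hence is torsion. Therefore $E_i=K_i$, and the natural map is the identity.
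\end{proof}

\section{Some applications}\label{Sec.Applications}
Now let $R=\cOn$. We include complete deductions of the geometric statements of \cite{KV1} from the criterion, without claiming novelty for the method. The dimension count in Lemma \ref{Thm.Sylvester} is the classical one for Sylvester's resultant. It appears in the proof of \cite[Theorem 3.11]{KV1}, as does the argument for part (1) of Theorem \ref{Thm.Hypersurfaces}. See also \cite[\S4]{KV2}.

Suppose $\cM$ has corank $c\ge1$ at a point $\cp$ of $X$, closed or not. After row operations over the local ring $R_\cp$, there are $c$ rows with entries in $\cp R_\cp$. Therefore
\begin{equation}\label{Eq.Orders}
\ord_\cp(\det\cM)\ge c,\qquad \ord_\cp\big((\cM^\vee)_{ij}\big)\ge c-1\quad\text{for all }i,j.
\end{equation}
The representation is \emph{maximally generated} at $\cp$ if $c=\ord_\cp f$.

\subsection{The case of curves}
\begin{Lemma}\label{Thm.Sylvester}
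Let $(A,\mathfrak n)$ be a two-dimensional regular local ring. Let $f_1,\dots,f_r\in\mathfrak n$ have orders $p_1,\dots,p_r$ and pairwise coprime initial forms $F_i$. Put $p=\sum p_i$ and $g_i=\prod_{j\neq i}f_j$. Then $\mathfrak n^{p-1}\subset\bl g_1,\dots,g_r\br$.
\end{Lemma}

\begin{proof}
The ring $G=\gr A$ is a polynomial ring in two variables over $A/\mathfrak n$. Consider the linear map
\[
\bigoplus_i G_{p_i-1}\to G_{p-1},\qquad (a_i)\mapsto\sum_i a_i\prod_{j\ne i}F_j .
\]
If the sum is zero then $F_i$ divides $a_i$, so $a_i=0$ by degree. Both spaces have dimension $p$, so the map is onto. Thus $\mathfrak n^{p-1}=\sum g_i\mathfrak n^{p_i-1}+\mathfrak n^{p}$, and Nakayama's lemma applies.
\end{proof}

\begin{Theorem}\label{Thm.Curves}
Let $n=2$. Suppose that no two of the curves $X_i$, possibly reducible or non-reduced, have a common tangent. If $\cM$ is maximally generated at the origin, then it is decomposable, and its blocks are maximally generated at the origin.
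\end{Theorem}

\begin{proof}
Let $p_i=\ord f_i$ and $p=\sum p_i$. By \eqref{Eq.Orders} and Lemma \ref{Thm.Sylvester}, the entries of $\cM^\vee$ lie in $\cm^{p-1}\subset\bl g_1,\dots,g_r\br$. Apply Theorem \ref{Thm.Main}. The corank of $\cM_i$ is at most $p_i$, and these coranks add up to $p$. So each equals $p_i$.
\end{proof}

\subsection{Higher dimensional case}
Let $n\ge3$ and $r=2$. Let $Z=X_1\cap X_2$ be defined by $I=\bl f_1,f_2\br$, and let $F_i$ be the initial form of $f_i$ at the origin.

We use the unmixedness theorem \cite[\S17]{Matsumura}: in a regular local ring, or a polynomial ring over a field, an ideal of height two with two generators has no embedded primes. In particular, such an ideal is radical if it is generically reduced.

The tangent cones $\{F_i=0\}$ are taken with their multiplicities. Their projectivizations meet \emph{transversally} if, at a general point of each component of the intersection, both are smooth and have distinct tangent hyperplanes. Then $F_1,F_2$ are coprime and $k[x_1,\dots,x_n]/\bl F_1,F_2\br$ is reduced.

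\begin{Theorem}\label{Thm.Hypersurfaces}
The matrix $\cM$ is decomposable in each of the following cases.
\begin{enumerate}
\item $Z$ is reduced, and $\cM$ is maximally generated at the smooth points of $Z$.
\item The projectivized tangent cones meet transversally, and $\cM$ is maximally generated near the origin.
\item At each minimal prime $\cp$ of $I$, the matrix $\cM$ is maximally generated and the initial forms of $f_1,f_2$ in $\gr R_\cp$ are coprime.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem \ref{Thm.Main} it suffices to show that the entries of $\cM^\vee$ lie in $I$.

(1) At a smooth point of $Z$ the order of $f$, hence the corank of $\cM$, is at least two. So $\cM^\vee$ vanishes there. These points are dense in $Z$, and $I$ is radical.

(2) By (1) it is enough to show that $R/I$ is reduced. For $0\ne h\in I$ write $h=a_1f_1+a_2f_2$ with $s=\min_i\ord(a_if_i)$ as large as possible; note that $s\le\ord h$. Let $b_i$ be the homogeneous part of $a_i$ of degree $s-\ord f_i$.

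If $b_1F_1+b_2F_2=0$, then $(b_1,b_2)=(qF_2,-qF_1)$ for a form $q$. Replacing $(a_1,a_2)$ by $(a_1-qf_2,\,a_2+qf_1)$ would then increase $s$. So the initial form of $h$ is $b_1F_1+b_2F_2$. Hence $\gr(R/I)=k[x_1,\dots,x_n]/\bl F_1,F_2\br$. This ring is reduced, and therefore so is $R/I$.

(3) Each $R_\cp$ is regular of dimension two. By \eqref{Eq.Orders} and Lemma \ref{Thm.Sylvester}, the entries of $\cM^\vee$ lie in $IR_\cp$ for all these $\cp$. By unmixedness they lie in $I$.
\end{proof}

\begin{Remark}
Transversality is not defined explicitly in \cite[Theorem 3.11]{KV1}. It cannot be imposed on the reduced tangent cones only. Consider
\[
\cM=\bpm z&x&0\\0&yz&x\\0&x&y\epm,\qquad f_1=z,\quad f_2=y^2z-x^2 .
\]
The reduced tangent cones are the transversal planes $z=0$ and $x=0$. The singular locus of $X$ is the union of the $y$-axis and the $z$-axis. The corank of $\cM$ and the multiplicity of $X$ both equal $3$ at the origin, and both equal $2$ at the other points of these axes. So $\cM$ is maximally generated everywhere. But its minor $xy$ does not lie in $\bl f_1,f_2\br=\bl z,x^2\br$, so $\cM$ is not decomposable.
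\end{Remark}

\end{document}
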